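\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\GG{{\mathbb G}}
\def\sE{{\mathscr E}}
\def\sF{{\mathscr F}}
\def\sL{{\mathscr L}}
\def\sM{{\mathscr M}}
\def\sO{{\mathscr O}}
\def\sV{{\mathscr V}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
\def\Mb{\overline{\mathcal M}}
\def\Pic{\operatorname{Pic}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The slope of Petri general families]{Heights on Brill-Noether curves and the slope of Petri general families}
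\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a one-parameter family of stable curves of genus $g$ with a
Petri general fiber has slope at most $6+12/(g+1)$, provided that $g-1$ and
$g+1$ are not both prime. The bound is sharp. It was known when $g+1$ is
composite, by the Eisenbud-Harris calculation of the Brill-Noether divisor.
We show that when $g-1$ is composite the same divisor class arises in a
different way, as the height of a degree-zero line bundle on a curve of
special linear series. As an application, the moving slope of the moduli
space of curves of genus $10$ is $78/11$.
\end{abstract}
\maketitle

\section{Introduction}

One of the first triumphs of the theory of limit linear series was the
calculation by Eisenbud and Harris \cite{eh87} of the class of the
Brill-Noether divisors. If $g+1$ is composite, the curves carrying a
$\mathfrak g^r_d$ with Brill-Noether number $\rho=-1$ give a divisor in
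$\Mb_g$, whose class is a positive multiple of
\begin{equation}\label{eq:bn}
(g+3)\lambda-\frac{g+1}{6}\delta_0-\sum_{i\geq 1} i(g-i)\delta_i.
\end{equation}
Besides its consequences for the Kodaira dimension, this says something about
each individual family of curves: if the slope $\delta/\lambda$ of the family
exceeds $6+12/(g+1)$, then all its smooth fibers are special. Pencils on K3
surfaces have exactly this slope, and their general members are Petri general
by a theorem of Lazarsfeld \cite{la}, so the constant is the right one.

When $g+1$ is prime there is no Brill-Noether divisor. The usual substitutes
are the Gieseker-Petri divisors \cite{eh87,fa09}, which give larger constants;
the one used in \cite{eh87} gives $6+(14g+4)/(g^2+2g)$. Konno \cite{ko} proved
related inequalities in terms of the Clifford index. Beginning with Farkas and
Popa \cite{fp}, many divisors of slope less than $6+12/(g+1)$ have been found,
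contrary to the conjecture of Harris and Morrison \cite{hm}; see for instance
\cite{fa09,fa26}. These do not settle the matter, since every one of them
contains the Petri general curves lying on K3 surfaces. In the present paper
we obtain the sharp statement in almost all of the missing genera.

\begin{thm}\label{thm:main}
Let $g\geq 3$, and suppose that $g-1$ and $g+1$ are not both prime. Given a
Petri general curve $C$ of genus $g$ and $\epsilon>0$, there is an effective
divisor on $\Mb_g$ which does not contain $[C]$ and has slope less than
$6+12/(g+1)+\epsilon$.
\end{thm}

\begin{cor}\label{cor:family}
For $g$ as above, let $f:X\to B$ be a family of stable curves of genus $g$
over a smooth projective curve, with at least one smooth Petri general fiber.
Then
$$\deg_B\delta\leq\Bigl(6+\frac{12}{g+1}\Bigr)\deg_B\lambda,
\quad\text{or equivalently}\quad
\omega_f^2\geq \frac{6(g-1)}{g+1}\deg f_*\omega_f.$$
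Equality holds for a Lefschetz pencil on a general K3 surface of genus $g$.
\end{cor}

The new cases are $g=10,16,22,28,36,40,46,\dots$. The hypothesis on $g$
cannot simply be dropped. Pencils of genus-$4$ curves on a quadric have slope
$17/2$, and pencils of genus-$6$ curves on a quintic del Pezzo surface have
slope $47/6$, and both violate the inequality.

In genus $10$ the K3 locus is a divisor \cite{fp}, so that the moving slope is
at least $78/11$, while the Gieseker-Petri divisor bounds it above by $36/5$.
We close this gap.

\begin{cor}\label{cor:ten}
The moving slope of $\Mb_{10}$ is $78/11$.
\end{cor}

We now describe the idea. In place of $\rho=-1$, we consider $\rho=1$, which
is available when $g-1=ab$ with $a,b\geq 2$. A general curve $C$ then has a
smooth connected curve of linear series with $h^0=a$ and $h^1=b$. This curve
carries a natural line bundle $\sM$ of degree zero, and as $C$ varies, minus
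the self-intersection of $\sM$ defines a divisor class $H$ on moduli
(Definition \ref{def:H}). The Hodge index theorem suggests that $H$ should be
positive. Our second main result is that $H$ is the Brill-Noether class.

\begin{thm}\label{thm:class}
Suppose $g-1=ab$ with $a,b\geq 2$, and let $N$ be the number of standard
tableaux on an $a\times b$ rectangle. On the moduli stack of irreducible
curves of genus $g$ with at most one node, we have
$$H=\frac{N(g+5)(a^2-1)(b^2-1)}{2(g-2)\bigl((a+b)^2-1\bigr)}
\left((g+3)\lambda-\frac{g+1}{6}\delta_0\right).$$
\end{thm}

The slope is explained by K3 surfaces. For curves on a K3 surface, the linear
series with $\rho=1$ are governed by a second K3 surface, whose Picard number
is too small for $\sM$ to be numerically nontrivial on any fiber. We prove
this in \S\ref{sec:k3}. The constant is computed on cuspidal curves in
\S\ref{sec:cusp}, with a sum over partitions deferred to Appendix
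\ref{sec:sum}. In \S\ref{sec:slope} we compare $H$ with the N\'eron-Tate
height of $\sM$, and deduce Theorem \ref{thm:main}.

Several of the ingredients have precedents. Farkas \cite{fa10} used curves of
pencils with $\rho=1$ to map $\Mb_g$ to another moduli space of curves, and
thereby to bound the moving slope. The use of heights to prove slope
inequalities is familiar from the Ceresa cycle, which yields Moriwaki's bound
$8+4/g$; see \cite{mo,ha}. The construction in \S\ref{sec:k3} is that of
Lazarsfeld \cite{la}, in the global form developed by Markman \cite{ma} and
Yoshioka \cite{yo}, and our bounds on the higher boundary coefficients use the
test curves of Farkas and Popa \cite{fp}. Our starting point was Osserman's
paper \cite{os}, which proposes curves not of compact type as a tool for
computing Brill-Noether classes and for studying the generic fibers of
specific families. We will need such curves, but only irreducible ones, for
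which torsion-free sheaves suffice.

We should also say what is not achieved here. The method is silent when $g$
lies between twin primes, as for $g=12$ and $g=18$. It also gives no new
information on the Kodaira dimension of $\Mb_g$, and in particular does not
touch the cases $g=17,18$ left open by \cite{fv,fa26}.

\subsection*{Conventions}

We work over the complex numbers, and Chow groups have rational coefficients.
A smooth curve is \textbf{Petri general} if the Petri map of every line bundle
on it is injective. If $D$ is an effective divisor on $\Mb_g$ without boundary
components, of class $\alpha\lambda-\sum_i\beta_i\delta_i$, its \textbf{slope}
is $\alpha/\min_i\beta_i$. Recall that $\alpha>0$ if $D\neq 0$. The
\textbf{moving slope} of $\Mb_g$ is the infimum of the slopes of divisors
moving in linear systems without fixed components. For a partition $\mu$, we
write $f^{\mu}$ for the number of standard tableaux of shape $\mu$.

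\section{Fundamental definitions}\label{sec:defs}

Except in the proofs of the results of the introduction, we assume the
following.

\begin{sit}\label{sit:basic}
We have $g=ab+1$ with $a,b\geq 2$. We set $r=a-1$ and $d=g-1+a-b$, so that
$\rho=g-(r+1)(g-d+r)=1$. We also write
$$p=ab,\qquad s=a+b,\qquad t=b-a.$$
The rectangle with $a$ rows and $b$ columns is denoted by $\square$, and
$N=f^{\square}$.
\end{sit}

Let $\cU$ be the stack of integral projective curves of arithmetic genus $g$
with planar singularities. It is a smooth quotient stack, in which the curves
with at most one node and no other singularity form an open substack with
complement of codimension two. Hence $A^1(\cU)$ has basis $\lambda,\delta_0$
by \cite{ac}, and Mumford's relation $\delta_0=12\lambda-\kappa$ holds on
$\cU$.

The compactified Picard space of torsion-free sheaves of rank $1$ and degree
$d$ is flat and proper over $\cU$, and its fibers are integral local complete
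intersections of dimension $g$; see \cite{aik,ak}.

\begin{notn}
Let $\sigma:\cG\to\cU$ parametrize triples $(C,F,V)$, with $F$ torsion-free of
rank $1$ and degree $d$ on $C$, and $V\subseteq H^0(C,F)$ of dimension $a$.
For $B\to\cU$ we write $\cG_B$ for the base change. We write $\sF$ and $\sV$
for the universal sheaf and subspace, which are defined locally on $\cG$, up
to a common twist by a line bundle.
\end{notn}

As usual, $R\Gamma(\sF)$ is represented by a complex $\sE^0\to\sE^1$ of vector
bundles. For instance, for $n$ large we may take the sections of
$\sF\otimes\omega^n\otimes H^0(\omega^n)^{\vee}$ and of its quotient by $\sF$.
Then $\cG$ is the zero scheme of a section of $\sV^{\vee}\otimes\sE^1$ on the
bundle of $a$-planes in $\sE^0$, and neither of these objects is affected by
the twist. The localized top Chern class gives a virtual class $[\cG]$ of
relative dimension $1$ over $\cU$, compatible with base change. Over the open
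set where the fibers of $\sigma$ have dimension $1$, the map $\sigma$ is flat
with Cohen-Macaulay fibers, and $[\cG]$ is the fundamental class.

\begin{defn}\label{def:H}
Set
$$\sM=(\det\sV)^{-s}\otimes\bigl(\det R\Gamma(\sF)\bigr)^{a-1}
\otimes\det R\Gamma(\sF\otimes\omega).$$
Twisting $\sF$ by a line bundle changes $\sM$ by its power of exponent
$$-sa+(a-1)(a-b)+(a-b+2ab)=0,$$
so $\sM$ is a well-defined line bundle on $\cG$. Let $m=c_1(\sM)$, and
$$H=-\sigma_*\bigl(m^2\cap[\cG]\bigr)\in A^1(\cU).$$
\end{defn}

Whenever a universal sheaf has been chosen, we can write
\begin{equation}\label{eq:m}
m=by-az+e,
\end{equation}
where
$$y=c_1(\sV^{\vee}),\qquad z=-c_1(R\Gamma(\sF))-y,\qquad
e=c_1(R\Gamma(\sF\otimes\omega))-c_1(R\Gamma(\sF)).$$
We will need the pushforwards of the monomials in $y$ and $z$ of degree at
most two.

\begin{notn}\label{not:shapes}
Let $\mu^+$ and $\mu^-$ be obtained from $\square$ by adding a box to the first
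row and to the first column, respectively. Let $\mu_1,\dots,\mu_5$ be obtained
from $\square$ by adding two boxes, with contents
$$(b,b+1),\quad (b,b-1),\quad (b,-a),\quad (-a,-a-1),\quad (-a,-a+1)$$
respectively. Set $S_{\mu}=\det\bigl(c_{\mu(i)-i+j}(-R\Gamma(\sF))\bigr)_{i,j}$,
where $\mu(i)$ is the length of the $i$th row of $\mu$.
\end{notn}

\begin{prop}\label{prop:push}
After capping with $[\cG]$ and pushing forward to the compactified Picard
space, the classes $1,y,z,y^2,yz,z^2$ become
$$S_{\square},\quad S_{\mu^+},\quad S_{\mu^-},\quad S_{\mu_1}+S_{\mu_2},\quad
S_{\mu_3},\quad S_{\mu_4}+S_{\mu_5}.$$
\end{prop}

\begin{proof}
By the Gysin formula of \cite{jlp}, the Schur class of $\sV^{\vee}$ indexed by
$\nu$ pushes forward to $S_{\square+\nu}$. This treats $1$, $y$ and $y^2$.
Since $y+z$ is the pullback of $S_{(1)}$, the other cases follow from the
projection formula and Pieri's rule.
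\end{proof}

The hook length formula gives
\begin{equation}\label{eq:hook}
bf^{\mu^+}=af^{\mu^-}=Np(p+1)/s.
\end{equation}

\begin{cor}\label{cor:degree}
If $C$ is smooth and $G^r_d(C)$ has dimension $1$, then $\sM$ has degree zero
on $G^r_d(C)$.
\end{cor}

\begin{proof}
Normalize the Poincar\'e bundle at a point of $C$. Then in cohomology $e=0$
and $c(-R\Gamma(\sF))=\exp(\theta)$, by \cite[Chapter VIII]{acgh}. Thus
$S_{\mu}$ has degree $f^{\mu}$ when $|\mu|=g$, and we conclude by
\eqref{eq:m} and \eqref{eq:hook}.
\end{proof}

\begin{notn}
Let $\cP\subseteq\cM_g$ be the open locus of curves $C$ such that $G^r_d(C)$
is smooth of dimension $1$.
\end{notn}

Every Petri general curve lies in $\cP$. Over $\cP$ the map $\sigma$ is smooth
and proper, with connected fibers by Fulton and Lazarsfeld \cite{fl}.

\section{The K3 case}\label{sec:k3}

Let $T$ be a K3 surface with $\Pic T=\ZZ L$, where $L$ is ample and
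$L^2=2g-2$. Every curve in $|L|\cong\PP^g$ is integral, so we have a map
$|L|\to\cU$. If $R\subseteq|L|$ is a line, then
\begin{equation}\label{eq:pencil}
R\cdot\lambda=g+1,\qquad R\cdot\delta_0=6g+18.
\end{equation}

We use the following results of Mukai \cite{mu}. A stable sheaf on $T$ with
Mukai vector $(k,L,l)$ satisfies $L^2-2kl\geq-2$. The vector $(a,L,b)$ is
primitive and isotropic, and the moduli space $T'$ of stable sheaves with this
vector is a K3 surface with the same Picard number as $T$. Note that for
sheaves with $c_1=L$, slope stability and Gieseker semistability coincide.

\begin{lem}\label{lem:lm}
There is an \'etale-locally trivial bundle $\GG\to T'$, with fiber the
Grassmannian of $a$-planes in an $s$-dimensional space, and a surjective
morphism $\GG\to\cG_{|L|}$.
\end{lem}

\begin{proof}
Let $C\in|L|$, let $F$ be torsion-free of rank $1$ and degree $d$ on $C$, and
let $V\subseteq H^0(F)$ have dimension $k>0$. Set
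$F'=\mathscr Hom_C(F,\omega_C)$. Since $\Ext^1_T(F',\sO_T)=H^0(F)$, we obtain an
extension
\begin{equation}\label{eq:lm}
0\to V^{\vee}\otimes\sO_T\to E\to F'\to 0
\end{equation}
with $\Hom(E,\sO_T)=0$, and with Mukai vector $(k,L,k+t)$.

We claim that $E$ is stable. Any nonzero torsion-free quotient $Q$ of $E$ is
generically generated by global sections, so $c_1(Q)\geq0$. If $c_1(Q)=0$, then
$Q^{\vee\vee}$ is trivial, contradicting $\Hom(E,\sO_T)=0$. Hence
$c_1(Q)\geq L$. A nonzero torsion subsheaf of $E$ would inject into $F'$, and
so have first Chern class $L$, leaving a quotient with $c_1=0$. Thus $E$ is
torsion-free, and the claim follows. Mukai's inequality now rules out $k=a+1$,
so we always have $h^0(F)\leq a$.

Conversely, let $E\in T'$. The double dual of $E$ is stable, with vector
$(a,L,b+\ell)$ for some $\ell\geq 0$, and $-2a\ell\geq-2$ forces $\ell=0$.
Thus $E$ is locally free. Also $h^2(E)=0$, so $h^0(E)\geq\chi(E)=s$. Let
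$U\subseteq H^0(E)$ have dimension $a$. If the image of $U\otimes\sO_T\to E$
had rank less than $a$, it would be globally generated with $c_1\leq0$, hence
trivial, and so could not have $a$ independent sections. The map is therefore
injective. Its cokernel has projective dimension $1$ and first Chern class
$L$, so it is a torsion-free sheaf of rank $1$ on a curve in $|L|$. Dualizing,
we obtain
$$0\to E^{\vee}\to U^{\vee}\otimes\sO_T\to F\to0,$$
and since $H^0(E^{\vee})=0$, this gives a point $(C,F,U^{\vee})$ of
$\cG_{|L|}$. The construction is inverse to \eqref{eq:lm}. Finally,
$h^1(E)=h^1(E^{\vee})=h^0(F)-a=0$, so $h^0(E)=s$. The pairs $(E,U)$ thus form a
Grassmannian bundle $\GG$ over $T'$, and the dual sequence, taken in families,
gives the desired morphism.
\end{proof}

\begin{prop}\label{prop:k3}
We have $H\cdot R=0$. In addition, $\sM$ has degree zero on every curve
contained in a fiber of $\cG_{|L|}\to|L|$, and the fibers have dimension $1$
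away from a subset of codimension at least two in $|L|$.
\end{prop}

\begin{proof}
The variety $\GG$ is smooth and irreducible of dimension $ab+2=g+1$. It
follows that $\cG_{|L|}$ is irreducible of the expected dimension, and that
its virtual class is a positive multiple of the image of $[\GG]$. It surjects
onto $|L|$ by the existence theorem for special divisors, and the assertion on
fiber dimensions follows from irreducibility.

Since $T'$ has Picard number one, $\GG$ has Picard number two. Let $\xi$ be
the pullback to $\GG$ of the hyperplane class of $|L|$. Degree on a general
fiber of $\GG\to|L|$ is a nonzero linear form on $N^1(\GG)_{\QQ}$. It vanishes
on $\xi$, and it vanishes on $m$ by Corollary \ref{cor:degree}. Hence $m$ is
numerically a multiple of $\xi$. This gives the second assertion, and also
$m^2\xi^{g-1}=0$, which is the first.
\end{proof}

\section{The cuspidal case}\label{sec:cusp}

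It remains to find the degree of $H$ on one further family, and in particular
to see that $H\neq0$. Fix a smooth curve $Y$ of genus $p=g-1$. For $x\in Y$,
let $Y_x$ be the curve obtained from $Y$ by creating an ordinary cusp at $x$.
These curves form a flat family, and give a map $Y\to\cU$.

The dualizing sheaf of $Y_x$ pulls back to $\omega_Y(2x)$. Thus $\lambda$ has
degree $2-2p$ on our family, $\kappa$ has degree $0$, and $\delta_0$ has degree
$12(2-2p)$. Consequently,
\begin{equation}\label{eq:cusp-bn}
\deg_Y\Bigl((g+3)\lambda-\frac{g+1}{6}\delta_0\Bigr)=2p(p-1).
\end{equation}

\begin{prop}\label{prop:cusp}
We have
$$\deg_Y H=\frac{Np(p+6)(a^2-1)(b^2-1)}{s^2-1}.$$
\end{prop}

\begin{proof}
Let $\sL$ be a normalized Poincar\'e bundle on $Y\times\Pic^d(Y)$. In the
notation of \cite[Chapter VIII]{acgh}, we have $c_1(\sL)=d\eta+\gamma$, with
$$\eta^2=\eta\gamma=0,\qquad\gamma^2=-2\eta\theta,\qquad
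\textstyle\int\eta\theta^p=p!.$$
Let $J$ be the bundle of first-order jets of $\sL$ along $Y$, with fiber
$A/A(-2x)$ at $(x,A)$. Let $P$ be the bundle of rank-$1$ quotients $J\to Q$,
and set $q=c_1(Q)$. For a point of $P$, the kernel of $A\to Q$ is a
torsion-free sheaf of degree $d$ on $Y_x$. This gives a flat family $\sF$ over
$P$, and a morphism from $P$ to the compactified Picard space of our family.
The morphism is an isomorphism over the locus of line bundles, so it is
birational, and we may compute on $P$.

The Chern roots of $J$ are $d\eta+\gamma$ and $(d+2p-2)\eta+\gamma$, and
$d=p-t$. Hence, under pushforward to $Y\times\Pic^d(Y)$,
\begin{equation}\label{eq:q}
1\mapsto 0,\qquad q\mapsto1,\qquad q^2\mapsto(4p-2t-2)\eta+2\gamma,\qquad
q^3\mapsto-6\eta\theta,
\end{equation}
and the higher powers of $q$ map to zero.

By construction, $c(-R\Gamma(\sF))=\exp(\theta)(1+q)$. The sheaf
$\sF\otimes\omega$ is the kernel of a map from $\sL\otimes\omega_Y(2x)$ onto a
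twist of $Q$ by a line bundle from the base $Y$. So, modulo $\eta$, we have
$c_1(R\Gamma(\sF\otimes\omega))=-\theta+2\gamma-q$, and $e=2\gamma$. Because
$m$ has virtual degree zero on fibers, adding a multiple of $\eta$ to it does
not change its square. We conclude that
\begin{equation}\label{eq:square}
-\deg_YH=\int(m_0+2\gamma)^2,\qquad\text{where } m_0=by-az,
\end{equation}
and the integral is taken over the virtual class.

Let $\mu$ be a partition of $n$. The coproduct formula for Schur functions
\cite[I.5]{mac} gives
$$S_{\mu}=\sum_{k}f^{\mu/(1^k)}\,q^k\frac{\theta^{n-k}}{(n-k)!}.$$
Here $f^{\mu/(1^k)}$ is the multiplicity of the sign character of
$\mathfrak S_k$ in the irreducible representation of $\mathfrak S_n$ indexed by
$\mu$. If $\chi_2^{\mu}$ and $\chi_3^{\mu}$ are the traces of a transposition
and a $3$-cycle on this representation, then for $k=1,2,3$ the multiplicities
are
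$$f^{\mu},\qquad\tfrac12(f^{\mu}-\chi_2^{\mu}),\qquad
\tfrac16(f^{\mu}-3\chi_2^{\mu}+2\chi_3^{\mu}).$$
Combining this with \eqref{eq:q}, we find
\begin{align*}
\textstyle\int_P\gamma^2S_{\mu}&=-2pf^{\mu}&&\text{if }n=p,\\
\textstyle\int_P\gamma S_{\mu}&=-2p(f^{\mu}-\chi_2^{\mu})&&\text{if }n=p+1,\\
\textstyle\int_PS_{\mu}&=(p-t-1)f^{\mu}+(p+t+1)\chi_2^{\mu}-2p\chi_3^{\mu}
&&\text{if }n=p+2.
\end{align*}

Now apply Proposition \ref{prop:push}, and set $u=Np/(s^2-1)$. The first
formula gives $\int\gamma^2=-2pN$. The second, with \eqref{eq:hook} and Lemma
\ref{lem:sum}, gives $\int\gamma m_0=4pN$. The third, with Lemma
\ref{lem:sum}, gives
\begin{align*}
\textstyle\int m_0^2
&=-u\bigl((p-t-1)(p+1)(p+2)+(p+t+1)t(p+2)+2p(p+11-t^2)\bigr)\\
&=u\bigl((p-2)t^2-p^3-4p^2-21p+2\bigr).
\end{align*}
Since $s^2=t^2+4p$, the remaining terms of \eqref{eq:square} contribute
$8pN=8u(t^2+4p-1)$. Altogether,
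$$-\deg_YH=u\bigl((p+6)t^2-p^3-4p^2+11p-6\bigr)=u(p+6)\bigl(t^2-(p-1)^2\bigr).$$
As $(p-1)^2-t^2=(a^2-1)(b^2-1)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By Proposition \ref{prop:k3} and \eqref{eq:pencil}, the class $H$ is a multiple
of $(g+3)\lambda-\frac{g+1}{6}\delta_0$. The multiple is determined by
Proposition \ref{prop:cusp} and \eqref{eq:cusp-bn}.
\end{proof}

\section{A slope theorem}\label{sec:slope}

We now pass from the class $H$ to effective divisors. The positivity we need
is that of the N\'eron-Tate height, in the following form, where
$\langle\ ,\ \rangle$ denotes the Deligne pairing.

\begin{thm}[Lear, Hain, Holmes-de Jong]\label{thm:height}
Let $X'$ be a smooth variety, and $X^{\circ}\subseteq X'$ the complement of a
smooth divisor. Let $W\to X^{\circ}$ be a smooth proper family of connected
curves, and $M$ a line bundle on $W$ of relative degree zero.
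\begin{itemize}
\item[(a)] The line bundle $\langle M,M\rangle^{-1}$ has a canonical smooth
hermitian metric with semipositive curvature, and extends uniquely to a
continuously metrized $\QQ$-line bundle $h$ on $X'$.
\item[(b)] Suppose that, over the generic point of a component of
$X'\smallsetminus X^{\circ}$, the family extends to a flat proper family of
Cohen-Macaulay curves, and $M$ extends to a line bundle $\overline M$ having
degree zero on every component of the special fiber. Then
$h=\langle\overline M,\overline M\rangle^{-1}$ at that point.
\end{itemize}
\end{thm}

For (a), see \cite{ha} and \cite{hj}. In \cite{hj} the extension is identified
with the Deligne pairing of an extension of $M$ having multidegree zero on a
regular semistable model. This gives (b) as stated: after a finite base change
we may dominate the given model by a regular one which also dominates a
semistable model, and pulling back changes neither the hypothesis nor the
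pairing.

The hypothesis of (b) could fail along a divisor over which the
Brill-Noether curve is reducible. However, Proposition \ref{prop:k3} shows
that such a divisor must avoid the general K3 pencil, and so it would itself
have the slope we want.

\begin{defn}
Let $Z$ be the closure of $\cM_g\smallsetminus\cP$ in $\Mb_g$. A point of
$\Mb_g$ is \textbf{good} if it is not in $Z$, and the corresponding curve
either is smooth, or has a single node, which is separating.
\end{defn}

\begin{prop}\label{prop:divisor}
Given a finite set $\Sigma$ of good points and $\epsilon>0$, there is an
effective divisor $D$ on $\Mb_g$, without boundary components and disjoint from
$\Sigma$, whose class $\alpha\lambda-\sum_i\beta_i\delta_i$ satisfies
$$0<\alpha<\Bigl(6+\frac{12}{g+1}+\epsilon\Bigr)\beta_0.$$
\end{prop}

\begin{proof}
If some divisorial component of $Z$ satisfies
$(g+1)\alpha\leq(6g+18)\beta_0$, we take it as $D$. Suppose then that there is
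no such component. By \eqref{eq:pencil}, every prime divisor $D_0$ of $\cU$
lying outside $\cP$ has positive degree on $R$, including the divisor of
singular curves. The preimage of $D_0$ in $|L|$ is therefore nonempty, of
codimension at most one. By Proposition \ref{prop:k3}, $D_0$ contains a point
over which the fiber of $\sigma$ has dimension $1$, and $\sM$ has degree zero
on each of its components. The same then holds over the generic point of
$D_0$, by semicontinuity of fiber dimension and specialization of cycles. In
particular, $\sigma$ is flat there.

Let $X$ be a projective resolution of the normalization of $\Mb_g$ in the
moduli space of curves with level-$3$ structure, chosen to be an isomorphism
over the smooth locus, and let $\pi:X\to\Mb_g$ be the natural map. By
Abhyankar's lemma, over a neighborhood of a good point the map $\pi$ is finite,
and the reduced preimage of the boundary is smooth. Set
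$X^{\circ}=\pi^{-1}(\cP)$. Let $X'$ be the union of $X^{\circ}$ with the set of
points at which $X\smallsetminus X^{\circ}$ is a smooth divisor. Then $X'$
contains $\pi^{-1}(\Sigma)$, and has complement of codimension at least two.

Apply Theorem \ref{thm:height} to $\cG_{X^{\circ}}$ and $\sM$. The resulting
$\QQ$-line bundle $h$ extends uniquely to $X$. By the first paragraph and part
(b), it agrees with the pullback of $H$ over all points of codimension at most
one in $\cU$. Hence the coefficients of $\lambda$ and $\delta_0$ in $\pi_*h$
are those of $(\deg\pi)H$.

The local weights of the metric on $h$ are continuous on $X'$ and
plurisubharmonic on $X^{\circ}$, so they are plurisubharmonic on $X'$. They
extend as plurisubharmonic functions across the complement, since it has
codimension at least two. We thus have a semipositive singular metric on $h$,
all of whose powers have trivial multiplier ideal on $X'$. By Siu's theorem
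\cite{si}, there is a line bundle $A$ on $X$ such that, for every line bundle
with a semipositive singular metric, the tensor product of that bundle with
$A$ and with the multiplier ideal is globally generated. Therefore $|A+nh|$
has no base points on $X'$ for any sufficiently divisible $n>0$.

Choose a member avoiding the finite set $\pi^{-1}(\Sigma)$, push it forward to
$\Mb_g$, and discard its boundary components. The last step leaves $\alpha$
unchanged and can only increase $\beta_0$. By Theorem \ref{thm:class}, there
is a constant $c>0$ such that
$$\alpha=nc(g+3)+O(1),\qquad\beta_0\geq nc(g+1)/6+O(1).$$
Taking $n$ large, we obtain the desired divisor.
\end{proof}

To control the remaining coefficients, we place good points on the test curves
of Farkas and Popa.

\begin{lem}\label{lem:test}
For $1\leq i\leq g/2$, there is an irreducible complete curve
$B_i\subseteq\Delta_i$ which contains a good point, has degree $-1$ on
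$\delta_i$ and degree $0$ on $\delta_j$ for $j\neq0,i$, and satisfies
$$(B_i\cdot\lambda,\ B_i\cdot\delta_0)=
\begin{cases}(1,\ 12)&\text{if }i=1,\\(i+1,\ 6i+18)&\text{if }i\geq2.\end{cases}$$
\end{lem}

\begin{proof}
Take a general pencil of plane cubics if $i=1$, and otherwise a general pencil
on a very general polarized K3 surface of genus $i$. Attach a fixed general
pointed curve of genus $g-i$ along a base point. The intersection numbers are
as stated, by \cite[\S2]{fp}. We have to show that the general member of the
family is not in $Z$.

Call a stable curve a \textbf{comb} if it is the stable model of a chain of
smooth rational curves with $g$ smooth elliptic tails attached to distinct
components. The proof of the Gieseker-Petri theorem by Eisenbud and Harris
\cite{eh83} shows that the geometric generic fiber of any smoothing of a comb
is Petri general. Thus no comb lies in $Z$, and it is enough to specialize our
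curves to a comb. For $i=1$ this is clear.

For $i\geq2$, take an elliptic K3 surface with a section $\Gamma$, and
distinct smooth fibers $E_1,\dots,E_i$. The curve $\Gamma+E_1+\dots+E_i$ has
genus $i$, and its class is primitive, nef and big. Its line bundle has no
higher cohomology, so the curve deforms along with the surface and the line
bundle, and is a limit of curves on very general K3 surfaces of genus $i$. We
may take the marked point to specialize to a general point of $\Gamma$. Now let
$E_2,\dots,E_i$ approach $E_1$ at successively slower rates, and specialize the
curve of genus $g-i$ in the same way to a chain with elliptic tails, marked at
its end. The stable limit is a comb.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $g+1$ is composite, a Brill-Noether divisor avoids $[C]$, and has slope
$6+12/(g+1)$ by \eqref{eq:bn}. Otherwise $g-1$ is composite, and we are in
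Situation \ref{sit:basic}. We may assume $\epsilon<1/g$. Apply Proposition
\ref{prop:divisor}, with $\Sigma$ consisting of $[C]$ and one good point on
each $B_i$. Since $D$ does not contain $B_i$, we have $D\cdot B_i\geq0$. This
gives $\beta_1\geq12\beta_0-\alpha>\beta_0$, and for $2\leq i\leq g/2$,
$$\beta_i\geq(6i+18)\beta_0-(i+1)\alpha
\geq\Bigl(12-\frac{12(i+1)}{g+1}-(i+1)\epsilon\Bigr)\beta_0>\beta_0.$$
The slope of $D$ is therefore $\alpha/\beta_0$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:family}]
Let $D$ be given by Theorem \ref{thm:main} for a Petri general fiber of $f$.
Then $D$ and all the $\delta_i$ have nonnegative degree on $B$, so
$\alpha\deg_B\lambda\geq(\min_i\beta_i)\deg_B\delta$. Now let $\epsilon\to0$.
The second form of the inequality follows from $\kappa=12\lambda-\delta$, and
the last assertion from \eqref{eq:pencil} and \cite{la}.
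\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ten}]
By \cite{fp}, the closure $K$ of the K3 locus in $\Mb_{10}$ is an irreducible
divisor of slope $7$. It is swept out by pencils of slope $78/11$, on which a
linear system without fixed components must have nonnegative degree. This
gives the lower bound.

For the upper bound, $K$ contains a Petri general curve by \cite{la}. Theorem
\ref{thm:main} thus gives a divisor $D$ of slope less than $78/11+\epsilon$
which does not contain $K$. The class $(78/11+\epsilon)\lambda-\delta$, for
$\epsilon$ rational, is a nonnegative combination of $\lambda$, the boundary
divisors, and either one of $D$ and $K$. Since $\lambda$ is semiample, the
fixed part of a sufficiently divisible multiple of this class is supported on
the boundary. Removing it leaves a linear system without fixed components, of
slope at most $78/11+\epsilon$.
\end{proof}

\begin{rem}
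When $g-1$ is composite, the proof does not use the full Petri condition. In
Theorem \ref{thm:main} and Corollary \ref{cor:family} it is enough that
$G^r_d(C)$ be smooth of dimension $1$ for a single factorization $g-1=ab$
with $a,b\geq2$.
\end{rem}

\appendix
\section{A sum over partitions}\label{sec:sum}

Here we evaluate the character sums used in Proposition \ref{prop:cusp}. We
keep Notation \ref{not:shapes}, and set
$$(n_1,\dots,n_5)=(b^2,b^2,-2ab,a^2,a^2),\qquad u=\frac{Np}{s^2-1},$$
so that $(by-az)^2$ pushes forward to $\sum_in_iS_{\mu_i}$.

\begin{lem}\label{lem:sum}
We have $b\chi_2^{\mu^+}-a\chi_2^{\mu^-}=2N$, and
\begin{gather*}
\sum_in_if^{\mu_i}=-u(p+1)(p+2),\qquad
\sum_in_i\chi_2^{\mu_i}=-ut(p+2),\\
\sum_in_i\chi_3^{\mu_i}=u(p+11-t^2).
\end{gather*}
\end{lem}

\begin{proof}
For $\mu$ a partition of $n$, let $C_k(\mu)$ be the sum of the $k$th powers of
the contents of its boxes. The classical formulas of Frobenius read
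$$\frac{\chi_2^{\mu}}{f^{\mu}}=\frac{2C_1(\mu)}{n(n-1)},\qquad
\frac{\chi_3^{\mu}}{f^{\mu}}
=\frac{3\bigl(C_2(\mu)-\binom n2\bigr)}{n(n-1)(n-2)}.$$
Since $C_1(\mu^+)-C_1(\mu^-)=s$, the first identity follows from
\eqref{eq:hook}.

By the hook length formula, $n_if^{\mu_i}=u(p+1)(p+2)w_i$, where
\begin{gather*}
w_1=\frac{b(a+1)(s-1)}{2s},\qquad w_2=\frac{b(a-1)(s+1)}{2s},\qquad w_3=-2p,\\
w_4=\frac{a(b+1)(s-1)}{2s},\qquad w_5=\frac{a(b-1)(s+1)}{2s}.
\end{gather*}
Note that $w_1+w_2=p-b/s$ and $w_1-w_2=b^2/s$, and symmetrically for
$w_4,w_5$. If $(c_i,c_i')$ are the contents of the two boxes added to form
$\mu_i$, it follows that
$$\sum_iw_i=-1,\qquad\sum_iw_i(c_i+c_i')=-t,\qquad
\sum_iw_i(c_i^2+c_i'^2)=2p-1.$$
For the rectangle we have $C_1(\square)=pt/2$ and
$C_2(\square)=p(2t^2+p-1)/6$. Hence
$$\sum_iw_iC_1(\mu_i)=-\frac{t(p+2)}{2},\qquad
\sum_iw_i\Bigl(C_2(\mu_i)-\binom{p+2}{2}\Bigr)=\frac{p(p+11-t^2)}{3}.$$
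Substituting into the Frobenius formulas with $n=p+2$ gives the remaining
identities.
\end{proof}

\end{document}
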